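# Stationary collapses in the Majda-McLaughlin-Tabak equation: Exact fluxes in wavenumber and in amplitude space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particle flux of the damped and driven focusing Majda-McLaughlin-Tabak equation is studied analytically in the limit of small viscosity $\nu$. If the amplitudes remain bounded, the flux to short waves vanishes in this limit. We prove that there are also smooth steady states whose flux does not vanish, although the driving force is fixed and the particle number is bounded. They exist for arbitrarily weak driving and consist of about $\log(1/\nu)$ nested peaks. Their particle flux is constant in an inertial range of wavenumbers and in an inertial range of amplitudes, where it is directed towards high amplitudes. The peak height, which grows as $\nu^{-1/6}$, and the flux profile in amplitude space are obtained in closed form.

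## 1. Introduction

A driven system of dispersive waves can pass its conserved quantities to short scales in two ways. Weak interactions of random waves produce a cascade in wavenumber space [1], while collapses concentrate waves in narrow peaks that are absorbed by the damping [2]. Both processes occur in the focusing Majda-McLaughlin-Tabak (MMT) equation [3,4,5]

$$i\phi_t=\Omega\phi-|\phi|^2\phi,\qquad \Omega=|\partial_x|^{1/2}.$$

It conserves the particle number $\int|\phi|^2dx$ and the energy $E=E_2+E_4$, where $E_2=\int|\Omega^{1/2}\phi|^2dx$ and $E_4=-\frac12\int|\phi|^4dx$.

Rumpf and Biven [6] showed by simulations that fluxes distinguish the two processes. Above a threshold of the driving force they found a particle flux from low to high amplitudes and an energy flux in the opposite direction. They also found a cycle in which the damping supplies $E_4$ and removes $E_2$, and they used it to estimate the peak height. Later studies related the onset of collapses to an instability under short modulations [7,8] and followed the transition to very strong driving [9]. Ruffenach [10] recently found numerically that the viscous loss of particles in a focusing fractional Schrödinger equation stays finite after blow-up as the viscosity vanishes.

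These results are numerical or formal. The same holds for the proposal that a singularity of the nonlinear Schrödinger equation can persist and absorb a steady flow of particles [11,12]. Bedrossian [13] proved flux laws for the randomly driven Schrödinger equation, but under conditions on the dissipation that remain to be verified. We know of no proof that collapses in the MMT equation can carry a finite flux through an arbitrarily wide inertial range.

This paper gives such a proof. We first show that a flux which survives the limit $\nu\to0$ requires diverging peaks, for any kind of time dependence (section 3). We then construct states with such a flux for a fixed force with finitely many Fourier modes (section 4), and compute their fluxes (section 5).

The construction uses towers of concentrated profiles, or "bubbles", which are familiar from critical elliptic equations [14]. The closest construction is that of Ao, DelaTorre, González and Wei [15] for the fractional Yamabe equation. Their towers are real and carry no flux. Here the phases of neighboring bubbles differ by about a right angle, as in Jendrej's time-dependent two-bubble solutions [16]. The number of bubbles diverges as $\nu\to0$, and two conservation laws prevent errors from accumulating along the tower.

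## 2. Driving, damping and fluxes

We consider $2\pi$-periodic solutions of

$$\phi_t=-i\big(\Omega\phi-g(\phi)\big)+S,\qquad S=\nu\phi_{xx}+S_0,\qquad S_0=-\gamma\phi-if(x)e^{-i\omega_0t},\tag{1}$$

with $g(\phi)=|\phi|^2\phi$ and real $\omega_0$. The force $f$ is even, and the long-wave damping $\gamma$ is an even nonnegative Fourier multiplier. Both vanish for wavenumbers $|k|>k_0$. Neither they nor $\omega_0$ depend on $\nu$. We write $(v,w)=\int\bar vw\,dx$ and $\|v\|^2=(v,v)$.

A steady state $\phi=e^{-i\omega_0t}u(x)$ solves

$$R(u):=L_\nu u-g(u)+f=0,\qquad L_\nu=\Omega-\omega_0-i\gamma+i\nu\partial_x^2.\tag{2}$$

The linearization of $g$ is $g'(u)r=2|u|^2r+u^2\bar r$. We make the following assumption.

**(H)** The symbol $\sqrt{|k|}-\omega_0-i\gamma(k)$ has no zero at an integer $k$. For $\nu=0$, equation (2) has a smooth even solution $u_0$ with $u_0(0)\ne0$, and $L_0r=g'(u_0)r$ has no smooth even solution $r\neq0$.

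If the symbol has no such zero, (H) holds for all sufficiently small nonzero multiples of any force with $(L_0^{-1}f)(0)\ne0$. This follows from the contraction principle, since $L_0^{-1}$ has an integrable kernel (Lemma 2). Strong forces are also allowed whenever (H) holds.

As in [6], a flux is the cumulated input by driving and damping. Let $P_K$ project on $|k|\le K$. The particle fluxes through the wavenumber $K$ and through the amplitude $a$ are

$$q(K)=2\,\mathrm{Re}(P_K\phi,S),\qquad \Lambda(a)=2\,\mathrm{Re}\int_{|\phi|<a}\bar\phi S\,dx .$$

We measure the energy flux through $a$ by the input at locations where the amplitude is below $a$,

$$\mathcal P(a)=2\,\mathrm{Re}\int_{|\phi|<a}\Big(\overline{\Omega^{1/2}\phi}\;\Omega^{1/2}S-\overline{g(\phi)}\,S\Big)dx .$$

Positive fluxes are directed towards high wavenumbers or amplitudes. The viscous particle loss and the mean frequency at which it occurs are

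$$Q_\nu=2\nu\langle\|\phi_x\|^2\rangle,\qquad \omega_+=\langle\|\Omega^{1/2}\phi_x\|^2\rangle/\langle\|\phi_x\|^2\rangle .$$

The brackets denote time averages, taken along a sequence of growing intervals for which they converge.

## 3. States with low amplitudes

The energy cycle of [6] leads to an inequality that needs no assumption about the shape or the statistics of the peaks.

**Theorem 1.** *Let $\phi$ be a smooth solution of (1) that is bounded in $H^2$ for $t\ge0$. Suppose that $\|\phi\|\le B$, $|\phi|\le a_*$ and $Q_\nu>0$. Then*

$$\max\Big\{\Big(\frac{Q_\nu}{2\nu B^2}\Big)^{1/4},\Big(\frac{Q_\nu}{2\nu\langle E_2\rangle}\Big)^{1/3}\Big\}\le\omega_+\le3a_*^2+\frac{C(1+a_*)}{Q_\nu},\tag{3}$$

*where $C$ depends only on $B$, $f$ and $\gamma$.*

*Proof.* The left inequality is Hölder's inequality in $k$ and $t$, applied to $k^2=(|k|^{5/2})^{4/5}$ and to $k^2=(|k|^{1/2})^{1/4}(|k|^{5/2})^{3/4}$. For the right one we use

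$$\frac{dE}{dt}=-2\nu\|\Omega^{1/2}\phi_x\|^2+2\nu\,\mathrm{Re}\big(g(\phi)_x,\phi_x\big)+2\,\mathrm{Re}\big(\Omega\phi-g(\phi),S_0\big).$$

The time average of the left side is zero. We have $|g(\phi)_x|\le3a_*^2|\phi_x|$. The last term is at most $C(1+a_*)$, because $S_0$ contains finitely many modes, with bounded coefficients. ∎

The particle balance gives $Q_\nu=\langle2\,\mathrm{Re}(\phi,S_0)\rangle\le C$. Hence (3) implies $Q_\nu=O(\nu^{1/5})$ if $B$ and $a_*$ remain bounded as $\nu\to0$. Conversely, a finite flux at bounded particle number requires $a_*\ge c\,\nu^{-1/8}$ and $a_*\ge c\,(\nu\langle E_2\rangle)^{-1/6}$.

An example with bounded amplitudes is the continuation of $u_0$ to small $\nu>0$, for which $Q_\nu=O(\nu)$. We now show that the same force also supports states of the opposite kind.

## 4. Stationary collapses

### 4.1 Main result

We define

$$A^2=\frac{\sqrt2\,\Gamma(3/4)}{\Gamma(1/4)},\qquad F(b)=(1+5b^4)\sqrt{1-b^4}.$$

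Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $f,\gamma,\omega_0,u_0$. A subscript $Q$ allows dependence on $Q$. No constant depends on $\nu$.

**Theorem 2.** *Assume (H). For every sufficiently small $Q>0$ and every $0<\nu<\nu_0(Q)$, equation (1) has a smooth steady state $e^{-i\omega_0t}u(x)$ with the following properties.*

*(a) The particle number is $O(1)$, and $Q_\nu=Q+O(Q^{3/2})$.*

*(b) The peak height $a_\nu=\max|u|$ satisfies*

$$a_\nu^6=\frac{3A^4Q_\nu}{\nu}\big(1+O(Q)\big),\qquad a_\nu^2=\frac{16}{9\pi}\,\omega_+\big(1+O(Q)\big).$$

*(c) The Fourier modes obey $|\hat u_k|^2\lesssim|k|^{-3/2}$, and $q(K)=Q_\nu+O(\nu K^{3/2})$ for $K\ge k_0$.*

*(d) For $1\le a\le a_\nu$,*

$$\Lambda(a)=Q_\nu F(a/a_\nu)+O(Q^{3/2}+a^{-3}),\tag{4}$$

$$\Lambda(a)=Q_\nu+O_Q(a^{-3}+\nu a^6),\qquad \mathcal P(a)=\omega_0Q_\nu+O_Q(a^{-1}+\nu a^8).\tag{5}$$

*(e) The set $\{|u|>a\}$ has measure $\asymp_Q a^{-4}$ for $1\le a\le c_Qa_\nu$, and $E_2\asymp_Q\log(1/\nu)$.*

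We construct $u$ in this section and derive (a)–(e) in section 5. Throughout, $z=Q/2$ is a small parameter, and all fields are even.

### 4.2 The bubble

On the real line, $\Omega^{-1}$ is the convolution with $(2\pi|y|)^{-1/2}$. The basic profile is the ground state [17]

$$W(y)=A(1+y^2)^{-1/4},\qquad \Omega W=W^3.$$

Its rescalings $\lambda^{-1/4}W(y/\lambda)$ solve the same equation. The generator of this symmetry is $D=\frac14+y\partial_y$, and

$$\mathrm{Re}(Dv,\Omega v)=0\tag{6}$$

for smooth $v$ with compact support, because $E_2$ is scale invariant. We need the constants

$$\int W^3dy=\sqrt{2\pi}A,\qquad d:=\int W'^2dy=\frac{A^2}6,\qquad \kappa:=\sqrt{2\pi}A^2 .$$

Fix a smooth even function $\eta\ge0$, $\eta\not\equiv0$, supported in $2\le|y|\le3$. There $W>0$ and $DW<0$. The next lemma is a version of the known nondegeneracy of $W$ [18].

**Lemma 1.** *Let $r$ be even, with $|r|\lesssim|y|^{-1/4}$ and $\int\eta r\,dy=0$. If $\Omega r=g'(W)r+c\eta$ on $\mathbb R$ with $c\in\mathbb C$, then $c=0$ and $r=0$.*

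*Proof.* The difference $r-\Omega^{-1}(g'(W)r+c\eta)$ is annihilated by $\Omega$ and decays at infinity, so it vanishes. Estimating the convolution gives $|r|\lesssim(1+|y|)^{-1/2}$. Thus $r=W(h_1+ih_2)$ with bounded real $h_1,h_2$.

Substitute $y=\tan(\vartheta/2)$. Then $W^4dy$ is a multiple of $d\vartheta$, and $DW=\frac14W\cos\vartheta$. The operator $Th=W^{-1}\Omega^{-1}(W^3h)$ becomes the convolution on the circle with a multiple of $|\sin(\vartheta/2)|^{-1/2}$. Its eigenvalue on $e^{\pm il\vartheta}$ is

$$\frac{\Gamma(3/4)\,\Gamma(l+1/4)}{\Gamma(1/4)\,\Gamma(l+3/4)}=1,\ \tfrac13,\ \tfrac5{21},\dots\qquad(l=0,1,2,\dots),$$

which is strictly decreasing in $l$. The equation reads

$$(1-3T)h_1=(\mathrm{Re}\,c)\,W^{-1}\Omega^{-1}\eta,\qquad(1-T)h_2=(\mathrm{Im}\,c)\,W^{-1}\Omega^{-1}\eta .$$

Pairing these with $\cos\vartheta$ and with $1$ gives $\mathrm{Re}\,c\int\eta\,DW=0$ and $\mathrm{Im}\,c\int\eta W=0$. Hence $c=0$. Since $r$ is even, $h_1$ is a multiple of $\cos\vartheta$ and $h_2$ is constant. Both vanish because $\int\eta r=0$. ∎

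### 4.3 A tower of bubbles

Define $\lambda_0>0$ and $\theta_0$ by $u_0(0)=A\lambda_0^{-1/4}e^{i\theta_0}$. Consider phases $\theta_1,\dots,\theta_n$ and scales $\lambda_j=\varepsilon_j^4\lambda_{j-1}$, $1\le j\le n$, that satisfy

$$\frac z{2\kappa}\le\varepsilon_j\le\frac{2z}\kappa,\qquad \frac z2\le s:=d\,\nu\lambda_n^{-3/2}\le2z.\tag{7}$$

All estimates below are uniform in $n$. Let $\zeta$ be a smooth even cutoff that equals one for $|x|\le1$ and zero for $|x|\ge2$. On $[-\pi,\pi]$ we set

$$U=\sum_{j=0}^nU_j,\qquad U_0=u_0,\qquad U_j=e^{i\theta_j}\zeta W_j,\qquad W_j(x)=\lambda_j^{-1/4}W(x/\lambda_j).$$

With $\rho(x)=|x|+\lambda_n$, we use the following norms on even periodic functions:

$$\|v\|_X=\sum_{m=0}^3\sup\rho^{1/4+m}|\partial_x^mv|,\qquad\|h\|_Y=\sum_{m=0}^3\sup\rho^{3/4+m}|\partial_x^mh| .$$

They satisfy $\|v_1v_2v_3\|_Y\lesssim\|v_1\|_X\|v_2\|_X\|v_3\|_X$.

**Lemma 2.** *For small $\nu\ge0$, $v=L_\nu^{-1}h$ satisfies $\|v\|_X\lesssim\|h\|_Y$. Moreover, for $|x-x'|\le\rho(x)/8$,*

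$$|v'''(x)-v'''(x')|\lesssim\rho(x)^{-15/4}|x-x'|^{1/2}\|h\|_Y .$$

*Proof.* For large $|k|$, the symbol of $L_\nu$ has modulus $\asymp\sqrt{|k|}+\nu k^2$. The $m$-th derivative of its reciprocal is therefore $O(|k|^{-1/2-m})$, uniformly in $\nu$. The remaining finitely many modes are controlled by (H). A dyadic decomposition in $k$ and summation by parts show that the kernel $G$ of $L_\nu^{-1}$ obeys $|\partial^mG(x)|\le C_m|x|^{-1/2-m}$.

Let $\|h\|_Y=1$, fix $x$ and put $\rho=\rho(x)$. Split $h$ smoothly into a part supported within distance $\rho/2$ of $x$ and a part that vanishes within distance $\rho/4$. For the first part we put the derivatives on $h$, and use

$$\int_{|y|\le\rho}|G|\,dy\lesssim\rho^{1/2},\qquad\int|G(y+\delta)-G(y)|\,dy\lesssim|\delta|^{1/2}.$$

For the second part we put up to four derivatives on $G$, and use

$$\int_{|y-x|\ge\rho/8}|x-y|^{-1/2-m}|y|^{-3/4}dy\lesssim\rho^{-1/4-m}.\qquad∎$$

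**Lemma 3.** *We have $\|U\|_X\lesssim1$ and $\|R(U)\|_Y\lesssim z$.*

*Proof.* Put $w_0=\rho^{1/4}$ and $w_j=\min\{(\rho/\lambda_j)^{1/4},(\lambda_j/\rho)^{1/4}\}$. Then $\rho^{1/4+m}|\partial^mU_j|\lesssim w_j$. At each point, all but two neighboring $w_j$ have a sum $O(z)$, and the product of these two is $O(z)$. Hence

$$\sum_jw_j\lesssim1,\qquad\sum_{j\ne l}w_jw_l\lesssim z .$$

This gives the bound on $U$, and also $\|g(U)-\sum_jg(U_j)\|_Y\lesssim z$.

The background contributes $R(u_0)=i\nu u_0''=O(z)$. It remains to estimate $L_\nu U_j-g(U_j)$ for $j\ge1$. The periodic extension of $\zeta W_j$ differs from $W_j$ by a function that is $O(\lambda_j^{1/4})$ with its derivatives on $[-4,4]$, and in $L^1$ on every unit interval. Since the kernel of $\Omega$ decays as $|x|^{-3/2}$, we obtain $\|\Omega U_j-g(U_j)\|_Y\lesssim\lambda_j^{1/4}$. Directly,

$$\|(\omega_0+i\gamma)U_j\|_Y\lesssim\lambda_j^{1/4},\qquad\|\nu U_j''\|_Y\lesssim\nu\lambda_j^{-3/2}.$$

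By (7), both bounds have geometric sums of order $z$. ∎

### 4.4 Correction of the tower

We first solve (2) up to one complex multiplier for each bubble. Let $\eta_j(x)=\lambda_j^{-3/4}\eta(x/\lambda_j)$. These functions have disjoint supports, so that $\|\sum c_j\eta_j\|_Y\lesssim\max|c_j|$.

**Lemma 4.** *For small $z$ and every $h\in Y$, the system*

$$L_\nu r-g'(U)r=h+\sum_{j=1}^nc_j\eta_j,\qquad\int\eta_jr\,dx=0\quad(1\le j\le n)$$

*has a unique solution, and $\|r\|_X+\max|c_j|\lesssim\|h\|_Y$.*

*Proof.* After applying $L_\nu^{-1}$, the system is a compact perturbation of the identity on $X\times\mathbb C^n$. It therefore suffices to prove the estimate. If it fails, there is a sequence with $z\to0$, $\|h\|_Y\to0$ and $\|r\|_X+\max|c_j|=1$, along which $n$ may vary. Lemma 2 gives local compactness in $C^3$ on every scale.

Consider first the scale of the background. A subsequence of $r$ converges on $x\ne0$, with $|r|\lesssim|x|^{-1/4}$. We have $\sum c_j\eta_j\to0$ in $L^1$, and $|g'(U)r|\lesssim|x|^{-3/4}$. By dominated convergence the limit solves $L_0r=g'(u_0)r$ on the whole circle. It lies in $L^2$, is smooth by iteration of this equation, and vanishes by (H).

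Next choose any index $j$ for each member of the sequence, and consider $e^{-i\theta_j}\lambda_j^{1/4}r(\lambda_jy)$. On this scale $U$ tends to $W$ for $y\ne0$, with the majorant $C|y|^{-1/4}$. The other $\eta_l$ tend to zero in $L^1_{\rm loc}$. The terms with $\omega_0$, $\gamma$ and $\nu$ vanish in the sense of distributions, since $\lambda_j\to0$ and $\nu\lambda_j^{-3/2}\lesssim z$. For a test function $\psi$ we have $|\Omega\psi|\lesssim(1+|y|)^{-3/2}$, so the region $|y|>\pi/\lambda_j$ contributes $O(\lambda_j^{3/4})$. Every limit thus satisfies the assumptions of Lemma 1, and vanishes together with the limit of $c_j$.

As $j$ was arbitrary, $\max|c_j|\to0$. Likewise, for every fixed $M$, the weighted derivatives of $r$ tend to zero uniformly on the union of the sets

$$|x|\ge1/M,\qquad\lambda_j/M\le|x|\le M\lambda_j\quad(j<n),\qquad|x|\le M\lambda_n .$$

Outside this union, $\sum w_j\lesssim M^{-1/4}+z$. Consequently $\|g'(U)r\|_Y\to0$. Lemma 2 now gives $\|r\|_X\to0$, which is a contradiction. ∎

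The remainder $g(U+r)-g(U)-g'(U)r$ is $O(\|r\|_X^2)$ in $Y$, with the corresponding Lipschitz bound. Lemmas 3 and 4 and the contraction principle yield $u=U+r$ with

$$R(u)=\sum_{j=1}^nc_j\eta_j,\qquad\|r\|_X\lesssim z .\tag{8}$$

The function $u$ is smooth by iteration of (8). For fixed $n$ and $\nu$, both $u$ and $c_j$ depend continuously on the scales and phases.

The bound on $r$, together with $|\partial^mU_j|\lesssim\lambda_j^{-1/4}\rho^{-m}$, shows that the innermost bubble dominates the core:

$$|\partial^mu|\lesssim\rho^{-1/4-m},\qquad|\partial^m(u-U_n)|\lesssim z\lambda_n^{-1/4}\rho^{-m}\qquad(m\le3).\tag{9}$$

We will repeatedly replace $u$ by $U_n$ in viscous integrals such as $\nu\int|u'|^2$, $\nu\int\bar uu''$ or $\nu\int x\bar u'u''$. By (9), the error in the integrand has an $L^1$ norm of order

$$\nu z\lambda_n^{-1/4}\int\rho^{-9/4}dx\lesssim z^2.\tag{10}$$

### 4.5 Fluxes between neighboring bubbles

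It remains to make all $c_j$ vanish. Estimating each $c_j$ separately would give errors that add up over the $n$ bubbles. We use instead the local forms of the phase symmetry and the scaling symmetry, in which the interior contributions cancel exactly.

Let $m_j=\sqrt{\lambda_j\lambda_{j-1}}$ be the scale of the neck between $U_{j-1}$ and $U_j$, and put $\chi_j(x)=\zeta(x/m_j)$. With $D=\frac14+x\partial_x$, define

$$T_j=4\,\mathrm{Re}\big(\chi_jDu,R(u)\big)+i\,\mathrm{Im}\big(\chi_ju,R(u)\big),\qquad T_{n+1}=0 .$$

On the support of $\eta_l$, $\chi_j$ equals one if $l\ge j$ and zero if $l<j$. There, $u=U_l$ up to a relative error $O(z)$, also for the first derivative. So (8) gives

$$T_j-T_{j+1}=4\,\mathrm{Re}(e^{-i\theta_j}c_j)\int\eta\,DW+i\,\mathrm{Im}(e^{-i\theta_j}c_j)\int\eta W+O(z|c_j|).$$

Both integrals are nonzero. Hence **$u$ solves (2) if all $T_j$ vanish.**

**Lemma 5.** *Uniformly in $j$ and $n$,*

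$$T_j=\kappa\,\varepsilon_je^{i(\theta_j-\theta_{j-1})}-is+O(z^{3/2}).\tag{11}$$

*Proof.* We treat the terms of $R(u)$ in turn.

*Dispersion.* For bounded smooth $v$ on $\mathbb R$, put

$$J(v)=4\,\mathrm{Re}(\zeta Dv,\Omega v)+i\,\mathrm{Im}(\zeta v,\Omega v),\qquad[v]=\int\frac{|v|\,dy}{(1+|y|)^{3/2}}+\|v\|_{C^2(1/4\le|y|\le8)} .$$

We claim that

$$|J(v)-J(p)|\lesssim[v-p]\,\big([v]+[p]\big).\tag{12}$$

Split each function as $v=v_1+v_2+v_3$, with $v_1=\zeta(4y)v$ and $v_3=(1-\zeta(y/4))v$. The piece $v_2$ is supported in $1/4\le|y|\le8$. Consider the symmetric bilinear form of $J$ on two functions $v$ and $p$.

- The terms that contain both $v_1$ and $p_1$ cancel, by (6) and the symmetry of $\Omega$.
- Terms with $v_3$ in the first slot vanish, since $\zeta=0$ on its support.
- If $v_1$ is paired with $p_2$ or $p_3$, we move $D$ to the second slot. The functions $\Omega(p_2+p_3)$ and $D^*\Omega(p_2+p_3)$ are $O([p])$ on $|y|\le1/2$, and $\int|v_1|\lesssim[v]$.
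- If $v_2$ is in the first slot, we move $\Omega$ onto it and use $|\Omega(\zeta v_2)|+|\Omega(\zeta Dv_2)|\lesssim[v](1+|y|)^{-3/2}$.

The bilinear form is thus $O([v][p])$, which proves (12).

Write $m=m_j$ and $\varepsilon=\varepsilon_j$. The dispersive part of $T_j$ is $J(v)$ with $v(y)=m^{1/4}u(my)$, extended periodically. We compare $v$ with

$$p=e^{i\theta_j}V+A\varepsilon^{1/2}e^{i\theta_{j-1}},\qquad V(y)=\varepsilon^{-1/2}W(y/\varepsilon^2).$$

The first term is the rescaled bubble $j$, and the second is the rescaled value $U_{j-1}(0)$. Since $V\le A\varepsilon^{1/2}|y|^{-1/2}$, we have $[p]\lesssim z^{1/2}$.

For $|y|\le1/m$, the difference $v-p$ has four contributions, with corresponding bounds for two derivatives on $1/4\le|y|\le8$:

- the correction $r$ gives $O(z|y|^{-1/4})$;
- the terms $U_l$ with $l>j$ give $O(z^{3/2}|y|^{-1/2})$;
- the terms $U_l$ with $l<j-1$ give $O(z^{3/2})$;
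- the variation of $U_{j-1}$ gives $O(z^{1/2}\min\{1,z^2|y|\})$.

The region $|y|>1/m$ adds $O(m^{3/4}+z^{1/2}m^{1/2})$ to $[v-p]$, and $m\lesssim z^2$. Therefore $[v-p]\lesssim z$, and $J(v)=J(p)+O(z^{3/2})$.

Now $\Omega p=e^{i\theta_j}V^3$, so that

$$J(p)=4\int\zeta V^3DV\,dy+A\varepsilon^{1/2}e^{i(\theta_j-\theta_{j-1})}\int\zeta V^3dy .$$

The first term is $-\int y\zeta'V^4dy=O(z^2)$. The last integral is $\sqrt{2\pi}A\varepsilon^{1/2}+O(z^{3/2})$. This gives the first term of (11).

*Nonlinearity.* We have $\mathrm{Im}(\chi_ju,g(u))=0$ and $4\,\mathrm{Re}(\chi_jDu,g(u))=-\int x\chi_j'|u|^4dx$. This is $O(z^2)$, because $|u|\lesssim z^{1/2}m_j^{-1/4}$ on the support of $\chi_j'$.

*Driving and long-wave damping.* Every $\chi_j$ is supported in $|x|\le2m_1$, with $m_1\asymp z^2$. The bounded functions $f$ and $\gamma u$ contribute $O(m_1^{3/4})=O(z^{3/2})$. Further,

$$|u|+|xu'|\lesssim1+z|x|^{-1/4}+\min\{|x|^{-1/4},z|x|^{-1/2}\},$$

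so the term $\omega_0u$ contributes $O(z^2\log(1/z))$.

*Viscosity.* By (10) we may replace $u$ by $U_n$, whose phase is constant. The real part of the contribution then vanishes. The imaginary part is $\nu\int\chi_jW_nW_n''\,dx=-s+O(z^4)$, because $m_j\ge m_n\asymp\lambda_nz^{-2}$. ∎

### 4.6 Matching the tower to the viscosity

Equation (11) requires every neck to transmit the flux that is dissipated in the core. The dissipation in turn depends on all the $\varepsilon_j$, through $\lambda_n$.

Put $\nu'=d\,\nu/(\kappa\lambda_0^{3/2})$. Choose $n$ so that $6n+1$ differs from $\log(1/\nu')/\log(\kappa/z)$ by at most three. Then

$$s_n:=\kappa\,(\nu')^{1/(6n+1)}\to z\qquad(\nu\to0).$$

We take $\nu$ so small that $n\ge2$ and $|s_n-z|\le z^2$. For $\alpha\in\mathbb C^n$ with $\max|\alpha_j|\le z^{1/4}$, set

$$s=s_n\exp\Big(-\frac6{6n+1}\sum_j\mathrm{Re}\,\alpha_j\Big),\qquad\varepsilon_j=\frac s\kappa e^{\mathrm{Re}\,\alpha_j},\qquad\theta_j=\theta_{j-1}+\frac\pi2+\mathrm{Im}\,\alpha_j .$$

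Inserting $\lambda_n=\lambda_0\prod\varepsilon_j^4$ shows that $s=d\,\nu\lambda_n^{-3/2}$ holds exactly. The inequalities (7) hold for small $z$. Lemma 5 becomes

$$\frac{T_j}{is}=e^{\alpha_j}-1+O(z^{1/2}).$$

The continuous map $\alpha_j\mapsto\alpha_j-T_j/(is)$ therefore has values of size $O(z^{1/2})$, and sends the polydisc into itself. By Brouwer's theorem it has a fixed point. There all $T_j$ vanish, so $u$ solves (2). Moreover,

$$\max|\alpha_j|\lesssim z^{1/2},\qquad s=z+O(z^{3/2}).\tag{13}$$

## 5. Fluxes in wavenumber and in amplitude space

### 5.1 Peak height and energy cycle

By (9) and (10),

$$\|u\|\lesssim1,\qquad Q_\nu=2s+O(z^2),\qquad a_\nu=A\lambda_n^{-1/4}\big(1+O(z)\big).$$

Together with (13) and $\lambda_n^{-3/2}=6s/(A^2\nu)$, this proves (a) and the first formula of (b).

The identity $\mathrm{Re}(u'',R(u))=0$ gives

$$\omega_+Q_\nu=2\nu\,\mathrm{Re}\big(g(u)',u'\big)+\omega_0Q_\nu+O(\nu).\tag{14}$$

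By (9),

$$\mathrm{Re}\big(g(u)',u'\big)=\lambda_n^{-2}\Big(3\int W^2W'^2dy+O(z)\Big),\qquad3\int W^2W'^2dy=\frac{3\pi A^4}{32}.$$

Dividing by $\|u'\|^2=\lambda_n^{-3/2}(d+O(z))$ yields the second formula of (b) for small $\nu$.

Equation (14) is the energy cycle described in [6]. The viscosity removes $E_2$ at the rate $\omega_+Q_\nu$ and supplies $E_4$ at the rate $(\omega_+-\omega_0)Q_\nu+O(\nu)$. Both rates diverge as $\nu^{-1/3}$, while their difference stays bounded.

The estimate in [6] places $a_\nu^2/(\omega_+-\omega_0)$ between $1$ and $2$, assuming that the damping simply lowers the amplitude locally. For viscous damping the lower estimate fails, since our states have the ratio $16/(9\pi)\approx0.57$. The bound that holds in general for a finite flux as $\nu\to0$ is $1/3$, by Theorem 1.

### 5.2 Particle flux in wavenumber space

Split the Fourier integral at $|x|=1/|k|$ and integrate the outer part by parts. Then (9) gives $|\hat u_k|\lesssim|k|^{-3/4}$. The exponent of the resulting bound $|\hat u_k|^2\lesssim|k|^{-3/2}$ is that of the Phillips spectrum associated with collapses in [4,5].

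The total particle input is zero, so $2\,\mathrm{Re}(u,S_0)=Q_\nu$. Here and below we omit the factor $e^{-i\omega_0t}$. For $K\ge k_0$,

$$q(K)=Q_\nu-2\nu\|P_Ku'\|^2=Q_\nu+O(\nu K^{3/2}).$$

This proves (c).

### 5.3 Amplitude statistics

The angle between neighboring bubbles prevents them from cancelling. Fix a small $x_0>0$ such that $u_0$ is close to $u_0(0)$ on $|x|\le x_0$. For $\lambda_j\le|x|\le\min\{\lambda_{j-1},x_0\}$, we have

$$u=U_j+U_{j-1}+O(z\rho^{-1/4}),\qquad|U_jU_{j-1}|\gtrsim z\rho^{-1/2}.$$

The angle between the two terms is less than $2\pi/3$, so $|U_j+U_{j-1}|\ge|U_jU_{j-1}|^{1/2}$. Using (9) for $|x|\le\lambda_n$, we obtain

$$z^{1/2}\rho^{-1/4}\lesssim|u|\lesssim\rho^{-1/4}\qquad(|x|\le x_0).\tag{15}$$

Consequently, for $a\ge1$,

$$\{|u|\ge a\}\subset\{|x|\le Ca^{-4}\},\qquad\{|u|\le a\}\subset\{\rho\ge c_Qa^{-4}\}.\tag{16}$$

This gives the measure of $\{|u|>a\}$ stated in (e). The identity $\mathrm{Re}(u,R(u))=0$ reads $E_2=\int|u|^4dx+O(1)$, and (15) yields $E_2\asymp_Q\log(1/\nu)$. The states thus attain the general bound $a_*\ge c\,(\nu\langle E_2\rangle)^{-1/6}$ up to a power of a logarithm.

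### 5.4 Fluxes in amplitude space

*Inertial range.* Since $S_0$ is bounded, (16) gives

$$2\,\mathrm{Re}\int_{|u|<a}\bar uS_0\,dx=Q_\nu+O(a^{-3}).$$

The viscous part of $\Lambda(a)$ is bounded by

$$C\nu\int_{\rho\ge c_Qa^{-4}}\rho^{-5/2}dx=O_Q(\nu a^6).$$

This is the first formula of (5).

For the energy flux we need $|\Omega^{1/2}u|\lesssim\rho^{-1/2}$ and $|\Omega^{1/2}u''|\lesssim\rho^{-5/2}$. These bounds follow from (9) by the splitting used in Lemma 2, as $\Omega^{1/2}$ has order $1/4$ and a kernel of size $|x|^{-5/4}$. The viscous integrand of $\mathcal P(a)$ is then $O(\nu\rho^{-3})$, and contributes $O_Q(\nu a^8)$.

The integrand with $S_0$ is $O(\rho^{-3/4})$, so extending its integral to the whole circle costs $O(a^{-1})$. By (2), $\Omega u-g(u)=\omega_0u-iS$. The extended integral is therefore

$$2\,\mathrm{Re}(\omega_0u-iS_0-i\nu u'',S_0)=\omega_0Q_\nu+O(\nu).$$

This completes (5).

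*Dissipation range.* As the total input vanishes,

$$\Lambda(a)=-2\nu\,\mathrm{Re}\int_{|u|\ge a}\bar uu''\,dx+O(a^{-3}).$$

Put $y=x/\lambda_n$ and $b=a/a_\nu$. By (9), $\lambda_n^{1/4}|u|=W(y)+O(z)$ uniformly. The sets $\{|u|\ge a\}$ and $\{W\ge bA\}$ thus differ only where $|W-bA|\lesssim z$. Since $|WW''/W'|\lesssim(A-W)^{-1/2}$, the integral of $|WW''|$ over this region is $O(z^{1/2})$. With (10) we find

$$\Lambda(a)=-\frac{2s}d\int_{W\ge bA}WW''\,dy+O(z^{3/2}+a^{-3}).$$

The domain is $|y|\le y_b$, where $1+y_b^2=b^{-4}$. With $\tau=\sqrt{1-b^4}$, integration by parts gives

$$-\int_{-y_b}^{y_b}WW''dy=\int_{-y_b}^{y_b}W'^2dy-2(WW')(y_b)=d\,\tau^3+6d\,\tau b^4=d\,F(b).$$

This proves (4) and completes the proof of Theorem 2. ∎

The profile $F$ does not depend on the force. It starts from the plateau $F(0)=1$, rises to $4\sqrt{2/5}\approx2.53$ at $b^4=3/5$, and vanishes at the tip of the peak. The overshoot arises because the viscosity moves particles from the tip to the flanks, from where the Hamiltonian dynamics lifts them again. Its area $\int_0^1F\,d(b^2)=9\pi/16$ reproduces the gain of $E_4$ in (14).

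### 5.5 The inviscid limit

By (9), a subsequence of the states converges in $L^3$ as $\nu\to0$. The limit $u_*$ solves (2) with $\nu=0$ in the sense of distributions on the whole circle. By (c), it belongs to $H^\sigma$ for every $\sigma<1/4$. Its net particle input is

$$2\,\mathrm{Re}(u_*,-\gamma u_*-if)=\lim Q_\nu>0,$$

although no short-wave damping remains.

This regularity is optimal. A steady solution in $H^{1/4}\subset L^4$ can be paired with its own equation, and the imaginary part shows that its net input is zero. The energy space is therefore the exact threshold for the particle balance of steady states.

## 6. Conclusions

We have shown that the damped and driven MMT equation has states that carry a finite particle flux to arbitrarily short scales, with a fixed force and a bounded particle number. The same flux passes through wavenumber space and through amplitude space. This gives a rigorous realization of the particle flux towards high amplitudes that was observed in [6], together with explicit laws for its profile, the peak height and the energy cycle. For all solutions with bounded particle number, Theorem 1 shows that such a flux requires diverging peaks.

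Two features differ from the simulations. Firstly, the collapse states exist for arbitrarily weak driving, so their existence has no threshold in this model. Secondly, their energy flux in the inertial range is $\omega_0$ times the particle flux. It is opposite to the particle flux exactly when $\omega_0<0$, that is, when the injected particles carry negative energy.

The construction concerns even, monochromatic driving, viscous damping and small $Q$. The states are steady, whereas the collapses in [6] are intermittent and coexist with random waves. We have not shown that the states are stable, and we expect that they are not. Whether typical time-dependent solutions maintain a finite particle flux as $\nu\to0$ remains open.
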